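\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\bd}{\partial}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\nuw}{\nu_{\mathcal W}}
\newcommand{\defw}{\delta_{\mathcal W}}

\title{A Short Proof of the Lie Correspondence\\ for Multiplicative Weightings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Hudson's theorem that multiplicative weightings of a Lie groupoid differentiate to infinitesimally multiplicative weightings of its Lie algebroid, and that differentiation is a bijection along any closed, wide, source-connected subgroupoid. Integration comes from Taylor's formula along flows, applied once on the groupoid and once on its composable arrows. We then recover Hudson's theorem on deformation groupoids and his integration criterion for subgroupoids that are not wide.
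\end{abstract}

\section{Introduction}

Our aim is to reduce the Lie theory of weightings, established by Hudson in~\cite{Hud}, to elementary calculus with invariant vector fields.

\subsection{Background}

\subsubsection*{Tangent groupoids and weightings}

Connes' tangent groupoid deforms $M\times M$ to $TM$. Versions adapted to a Lie filtration of $TM$ were constructed by Choi--Ponge, van Erp--Yuncken, Haj--Higson and Mohsen; see~\cite{vEY,HH} and the survey~\cite{Mei}. Loizides and Meinrenken~\cite{LM1} traced these deformations to a \emph{weighting}, a notion of weighted order of vanishing along a submanifold which goes back to Melrose. Hudson determined when a weighting is compatible with a groupoid structure, and classified the compatible weightings along wide subgroupoids.

\subsubsection*{Earlier proofs of the correspondence}

Hudson differentiates a multiplicative weighting by dualizing weighted VB-groupoids and passing through the Poisson structure of the cotangent groupoid~\cite[\S5.5]{Hud}. To integrate, he applies the theorem of~\cite{LM2} on singular Lie filtrations, first to the groupoid and then to the graph of its multiplication. He concludes with a graph criterion for multiplicativity, which rests on his theory of weighted embeddings~\cite[\S5.6]{Hud}.

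Loizides~\cite{Loi} has since given a different, self-contained proof for weightings along the units, in an account that also develops character spectra, the deformation functor and dg weightings. He defines the weighting by means of left-invariant differential operators. Our formula~\eqref{eq:def} is his, with the units replaced by a wide subgroupoid.

\subsection{Overview and Summary of Results}

Manifolds are Hausdorff, and submanifolds and Lie subgroupoids are embedded. The definitions are recalled in Sections~\ref{sec:prelim} and~\ref{sec:diff}.

\begin{maintheorem}[= Theorems~\ref{thm:diff}, \ref{thm:int} and~\ref{thm:class}]
Let $G\toto M$ be a Lie groupoid with Lie algebroid $A$, and let $H$ be a closed Lie subgroupoid with Lie algebroid $B$.
\begin{enumerate}
\item[(a)] A multiplicative weighting of $G$ along $H$ induces an infinitesimally multiplicative weighting of $A$ along $B$, in which $\sigma$ has degree $i$ if and only if $\sigma^L$ has degree $i$.
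\item[(b)] Let $H$ be wide and $s$-connected. Let $A=A_{-r}\supseteq\dots\supseteq A_{-1}\supseteq0$ be a Lie filtration such that $[\Gamma(B),\Gamma(A_{-j})]\subseteq\Gamma(A_{-j})$ and $A_{-j}+B$ has constant rank, for all $j$. Then exactly one multiplicative weighting of $G$ along $H$ induces the filtration $A_{-j}+B$.
\item[(c)] For $H$ wide and $s$-connected, the assignment in (a) is a bijection.
\end{enumerate}
\end{maintheorem}

Closedness of $H$ is no restriction, since the submanifold underlying a weighting is always closed.

The proof occupies Sections~\ref{sec:prelim}--\ref{sec:int} and quotes no theorem about weightings. Part (a) is obtained by differentiating the product in its second argument. For part (b), one lemma tests the degree of a function by ordered monomials in vector fields. Used on $G$, it produces the weighting. Used on $G^{(2)}$, it shows that multiplication is weighted. Thus singular Lie filtrations, weighted embeddings, graph criteria, VB-groupoids and Poisson structures are all avoided. Compared with~\cite{Loi}, the argument covers every wide $s$-connected subgroupoid, and the extra generality costs only a few lines in Lemmas~\ref{lem:weighting} and~\ref{lem:right}.

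The ingredients have precedents. Orders of vanishing defined by products of vector fields appear in~\cite{Bel,HH,LM2}. That composing flows produces privileged coordinates is classical in control theory~\cite{BS,Her}; see also~\cite{CP}. Playing left-invariant against right-invariant fields and transporting along $H$ is Hudson's idea. Our contribution is the short route through these ingredients, and we claim no priority for individual steps in the case $H=M$.

The last two sections are not needed for the Main Theorem, and follow the outline of Hudson's arguments. Section~\ref{sec:def} proves his theorem on deformation groupoids, including the compatibility of (a) with the weighted normal and deformation functors. Section~\ref{sec:jets} proves his integration criterion for general $H$, with a local frame in place of a Lie algebroid spray.

\section{Preliminaries on Weightings}\label{sec:prelim}

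\subsection{Definitions}

A \emph{weighting} of a manifold $P$, with weights $w_1,\dots,w_n\in\mathbb Z_{\ge0}$, is a filtration of the sheaf $C^\infty_P$ by ideals $C^\infty_{(i)}$ with the following property. Near every point there are \emph{weighted coordinates} $x_a$ in which $C^\infty_{(i)}$ is generated by the monomials $x^\alpha$ with $w\cdot\alpha\ge i$. Sections of $C^\infty_{(i)}$ are said to \emph{have degree $i$}; this is no condition when $i\le0$. The ideal $C^\infty_{(1)}$ is the vanishing ideal of a closed submanifold $K$, and the weighting is said to be \emph{along $K$}. Away from $K$ every function has every degree.

A vector field has degree $j$ if it maps $C^\infty_{(i)}$ to $C^\infty_{(i+j)}$ for all $i$. For example, $\bd/\bd x_a$ has degree $-w_a$. For $p\in K$, let $(T_pP)_{(-j)}$ be the span of the $\bd/\bd x_a$ with $w_a\le j$.

A map is \emph{weighted} if pullback by it preserves degrees. A \emph{weighted submersion} $\pi:P\to P'$ is a submersion which is weighted and maps $(T_pP)_{(-j)}$ onto $(T_{\pi(p)}P')_{(-j)}$ for all $p\in K$ and all $j$. A \emph{weighted submanifold} is locally a coordinate subspace in weighted coordinates, and is weighted by restricting functions. Products are weighted by combining weighted coordinates of the factors. Hence a map into a weighted submanifold of a product is weighted as soon as its components are.

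\subsection{Three Local Lemmas}

\begin{lemma}[Taylor test]\label{lem:taylor}
Let $K\subseteq P$ be a submanifold, and let $X_1,\dots,X_n$ be vector fields inducing a basis of $T_pP/T_pK$ at some $p\in K$. Denote their flows by $\Phi_a$, and fix integers $v_a>0$. Then
\[ K\times\R^n\ni(q,y)\longmapsto \Phi_n^{y_n}\circ\dots\circ\Phi_1^{y_1}(q) \]
is a diffeomorphism near $(p,0)$, under which $K=\{y=0\}$. In this chart, a function $f$ lies in the ideal sheaf generated by the $y^\alpha$ with $v\cdot\alpha\ge i$ if and only if
\[ X^\alpha f|_K=0\quad\text{whenever }v\cdot\alpha<i,\qquad\text{where } X^\alpha=X_1^{\alpha_1}\cdots X_n^{\alpha_n}. \]
\end{lemma}

\begin{proof}
The first claim is the inverse function theorem. Differentiating the flows gives $\bd_y^\alpha f|_{y=0}=X^\alpha f|_K$. These derivatives vanish for $v\cdot\alpha<i$ if $f$ lies in the ideal. For the converse, expand $f$ in $y$ by Taylor's formula. The remainder is a combination of monomials $y^\alpha$ with $|\alpha|=i$, and these have $v\cdot\alpha\ge i$.
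\end{proof}

We call the $y_a$ the \emph{flow coordinates} of the $X_a$. The lemma applies in particular to the coordinate vector fields of positive weight in any weighted chart. The next fact is known; compare~\cite[\S3]{Loi}, where it is attributed to Brais.

\begin{lemma}\label{lem:rigid}
Let $C^\infty_{(i)}$ be a weighting along $K$, and let $p\in K$. If a second weighting with the same weights satisfies $C'_{(i)}\subseteq C^\infty_{(i)}$ for all $i$, then the two agree near $p$. In particular, any coordinates $x'_a$ of degrees $w_a$ are weighted coordinates near $p$.
\end{lemma}

\begin{proof}
The submanifold of the second weighting contains $K$ and has the same dimension, so it equals $K$ near $p$. At $q\in K$, the $i$-jets of elements of $C^\infty_{(i)}$ form a vector space of dimension $\#\{\alpha:|\alpha|\le i,\ w\cdot\alpha\ge i\}$. The same is true of $C'_{(i)}$, so these two spaces of jets coincide. By Lemma~\ref{lem:taylor}, membership in $C'_{(i)}$ depends only on $i$-jets along $K$.
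\end{proof}

\begin{lemma}[{cf.~\cite[\S2.3]{Hud}}]\label{lem:sub}
Let $\pi:P\to P'$ be a weighted submersion, let $p\in K$, and let $x_a$ be weighted coordinates near $\pi(p)$. Then the $\pi^*x_a$ extend to weighted coordinates $(x,y)$ near $p$. If $\iota$ is a weighted section of $\pi$ through $p$, we can arrange that its image is $\{y=0\}$.
\end{lemma}

\begin{proof}
Take weighted coordinates $z_b$ near $p$. For each $j$, consider the matrix $\bd(\pi^*x_a)/\bd z_b$ at $p$, with $x_a$ and $z_b$ both of weight $j$. It has full row rank, because $T_p\pi$ is onto on each graded piece. Adjoin some of the $z_b$ of weight $j$ to make this block invertible, and call the adjoined functions $y$. The Jacobian of $(\pi^*x,y)$ at $p$ is block triangular, so Lemma~\ref{lem:rigid} applies. For the last claim, replace $y$ by $y-\pi^*\iota^*y$ and apply Lemma~\ref{lem:rigid} again.
\end{proof}

\section{Differentiating Multiplicative Weightings}\label{sec:diff}

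\subsection{Definitions}

Let $G\toto M$ be a Lie groupoid, with $gh$ defined when $s(g)=t(h)$. Its Lie algebroid is $A=\ker(Tt)|_M$, with anchor $\rho=Ts|_A$. The left-invariant extension $\sigma^L$ of a section $\sigma$ is tangent to the $t$-fibres. The right-invariant extension $\sigma^R=-\inv_*\sigma^L$ is tangent to the $s$-fibres. We use the standard identities
\begin{equation}\label{eq:LR}
[\sigma^L,\tau^L]=[\sigma,\tau]^L,\qquad [\sigma^L,\tau^R]=0,\qquad (\sigma^L-\sigma^R)|_M=\rho(\sigma).
\end{equation}

\begin{definition}[{\cite[\S4.2]{Hud}}]
A weighting of $G$ along $H$ is \emph{multiplicative} if $M$ is a weighted submanifold, $s$ is a weighted submersion, and both $\inv$ and $\mult:G^{(2)}\to G$ are weighted.
\end{definition}

Here $t=s\circ\inv$ is also a weighted submersion. Near a composable pair in $H\times H$, Lemma~\ref{lem:sub} gives weighted coordinates $(s^*x,z)$ and $(t^*x,y)$ on the two factors. So $G^{(2)}$ is a weighted submanifold of $G\times G$, with weighted coordinates $(x,z,y)$, and the definition makes sense. The structure maps preserve the submanifolds along which the weightings lie, so $H$ is a Lie subgroupoid over $N=H\cap M$.

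\begin{definition}[{\cite[\S5.2]{Hud}}]
Let $M$ be weighted along $N$. An \emph{infinitesimally multiplicative weighting} of $A$ is a $\mathbb Z$-filtration of its sheaf of sections such that:
\begin{enumerate}
\item[(a)] locally there are a \emph{weighted frame} $\sigma_b$ and integers $v_b$ for which $\sum f_b\sigma_b$ has degree $i$ exactly when each $f_b$ has degree $i+v_b$;
\item[(b)] the anchor preserves degrees, and degrees add under the bracket.
\end{enumerate}
The weighting is \emph{along} $B\to N$ if all $v_b\ge0$ and the $\sigma_b|_N$ with $v_b=0$ span $B$.
\end{definition}

\subsection{The Differentiation Theorem}

\begin{theorem}\label{thm:diff}
Let $G$ be multiplicatively weighted along $H$. Declaring $\sigma$ to have degree $i$ when $\sigma^L$ has degree $i$ defines an infinitesimally multiplicative weighting of $A$ along $\Lie(H)$.
\end{theorem}

\begin{proof}
Over $M\setminus N$ every section has every degree, because $s(H)\subseteq N$. Near a point of $N$, Lemma~\ref{lem:sub} gives weighted coordinates $(x,y)$ on $G$ with $t(x,y)=x$ and $M=\{y=0\}$. Let $v_b$ be the weight of $y_b$. We claim that, in any such coordinates,
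\begin{equation}\label{eq:frame}
\sigma_b=\frac{\bd}{\bd y_b}\Big|_M\quad\text{is a weighted frame, with integers }v_b.
\end{equation}
The map $\mu(g,y)=g\cdot(s(g),y)$ is a composition of weighted maps, and
\[ \sigma_b^Lf=\frac{\bd}{\bd y_b}\Big|_{y=0}\mu^*f. \]
Hence $\sigma_b^L$ has degree $-v_b$. For $\sigma=\sum f_b\sigma_b$ we have
\[ \sigma^L=\sum_b (s^*f_b)\,\sigma_b^L,\qquad f_b=(\sigma^Ly_b)|_M. \]
These two formulas show that $\sigma^L$ has degree $i$ if and only if each $f_b$ has degree $i+v_b$. This proves~\eqref{eq:frame}. The $\sigma_b|_N$ with $v_b=0$ span $A|_N\cap TH=\Lie(H)$. Finally, the bracket and anchor conditions follow from $[\sigma,\tau]^L=[\sigma^L,\tau^L]$ and $\rho(\sigma)f=(\sigma^Ls^*f)|_M$.
\end{proof}

\section{Integrating Lie Algebroid Weightings: the Wide Case}\label{sec:int}

A \emph{Lie filtration} of $A$ is a chain of subbundles $A=A_{-r}\supseteq\dots\supseteq A_{-1}\supseteq0$ with $[\Gamma(A_{-i}),\Gamma(A_{-j})]\subseteq\Gamma(A_{-i-j})$, where $A_{-j}=A$ for $j\ge r$.

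\begin{theorem}\label{thm:int}
Let $H\toto M$ be a closed, wide, $s$-connected Lie subgroupoid of $G$ with Lie algebroid $B$. Let $A_\bullet$ be a Lie filtration such that, for all $j\ge1$,
\begin{enumerate}
\item[(a)] $[\Gamma(B),\Gamma(A_{-j})]\subseteq\Gamma(A_{-j})$, and
\item[(b)] $F_{-j}=A_{-j}+B$ has constant rank.
\end{enumerate}
Put $F_0=B$. Then $G$ has a unique multiplicative weighting along $H$ for which the sections of $A$ of degree $-j$ are the sections of $F_{-j}$, for all $j\ge0$.
\end{theorem}

We define the weighting with left-invariant fields, check that right-invariant fields have the expected degrees, and then apply the Taylor test on $G^{(2)}$.

\subsection{Construction of the Weighting}

By (b), the bundle map $A_{-j}\oplus B\to F_{-j}$ splits, so $\Gamma(F_{-j})=\Gamma(A_{-j})+\Gamma(B)$. Together with (a), this gives
\begin{equation}\label{eq:bracket}
[\Gamma(F_{-i}),\Gamma(F_{-j})]\subseteq\Gamma(F_{-i-j})\qquad(i,j\ge0).
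\end{equation}
A \emph{word of weight $d$} is an operator $D=\tau_1^L\cdots\tau_\ell^L$ with $\tau_c\in\Gamma(F_{-d_c})$, $d_c\ge0$ and $\sum d_c=d$. The empty word has weight $0$. Define a filtration of $C^\infty_G$ by
\begin{equation}\label{eq:def}
C^\infty_{(i)}=\{f: Df|_H=0\text{ for every word $D$ of weight less than }i\}.
\end{equation}
By construction, a word of weight $d$ maps $C^\infty_{(i)}$ into $C^\infty_{(i-d)}$.

Given $h\in H$, choose a frame $\sigma_1,\dots,\sigma_k$ of $A$ near $s(h)$ and integers $0\le v_1\le\dots\le v_k$ such that each $F_{-j}$ is spanned by the $\sigma_a$ with $v_a\le j$. Put $X_a=\sigma_a^L$. The $X_a$ with $v_a=0$ are tangent to $H$. Since $H$ is wide, $T_hG=T_hH+\ker T_ht$, so the remaining $X_a$ induce a basis of $T_hG/T_hH$. Let $y_a$ be their flow coordinates.

\begin{lemma}\label{lem:weighting}
Formula~\eqref{eq:def} defines a weighting along $H$. The $y_a$, with weights $v_a$, and any coordinates on $H$, with weight $0$, are weighted coordinates near $h$.
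\end{lemma}

\begin{proof}
Near $h$, every word of weight $d$ is a sum of terms $g\,X_1^{\alpha_1}\cdots X_k^{\alpha_k}$ with $g$ smooth and $v\cdot\alpha\le d$. To see this, expand each letter in the frame, move the coefficients to the left, and sort the $X_a$. By the Leibniz rule and~\eqref{eq:bracket}, each move introduces only smooth multiples of shorter words of weight at most $d$. The claim follows by induction on length.

It therefore suffices to test~\eqref{eq:def} on ordered monomials. The letters of weight $0$ now stand on the left, and they preserve the property of vanishing on $H$, so they may be omitted. What remains is exactly the test of Lemma~\ref{lem:taylor}. Away from the closed set $H$, condition~\eqref{eq:def} is vacuous.
\end{proof}

\subsection{Right-Invariant Vector Fields}

\begin{lemma}\label{lem:right}
If $\sigma\in\Gamma(F_{-j})$, then $\sigma^R$ has degree $-j$.
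\end{lemma}

\begin{proof}
Let $F^L_{-j}\subseteq TG$ be the left-invariant subbundle defined by $F_{-j}$. We first show that
\begin{equation}\label{eq:right}
\sigma^R|_h\in T_hH+F^L_{-j}|_h\qquad\text{for all }h\in H.
\end{equation}
At units this holds by~\eqref{eq:LR}, since $TM\subseteq TH$. For $\tau\in\Gamma(B)$, the local flow of $\tau^L$ preserves $H$. It preserves $\sigma^R$ by~\eqref{eq:LR}, and it preserves $F^L_{-j}$ by~\eqref{eq:bracket}. The $t$-fibres of $H$ are connected, so each $h$ is reached from the unit $t(h)$ by finitely many such flows. This proves~\eqref{eq:right}.

Now let $f$ have degree $i$, and let $D$ be a word of weight less than $i-j$. Then $Df$ has degree $j+1$. So $Df$ vanishes on $H$, and its differential annihilates $F^L_{-j}|_H$. By~\eqref{eq:right}, the function $D(\sigma^Rf)=\sigma^R(Df)$ vanishes on $H$. Thus $\sigma^Rf$ has degree $i-j$.
\end{proof}

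\subsection{Multiplicativity}

\begin{lemma}\label{lem:mult}
The weighting~\eqref{eq:def} is multiplicative.
\end{lemma}

\begin{proof}
Choosing the coordinates on $H$ adapted to $M\subseteq H$ shows that $M$ is a weighted submanifold, weighted along itself. So $M$ has no nonzero functions of positive degree. Since $Ts$ maps $T_hH$ onto $T_{s(h)}M$, it follows that $s$ is a weighted submersion.

Let $f$ have degree $i$. Inversion preserves $H$ and turns each word into the corresponding product of right-invariant fields, up to sign. By Lemma~\ref{lem:right}, $\inv^*f$ satisfies~\eqref{eq:def}. So inversion is weighted.

It remains to show that $\mult^*f$ has degree $i$ near each $(h_1,h_2)\in H^{(2)}$. Take the fields $X_a$ of positive weight at $h_2$, with their flow coordinates $y_a$. Do the same at $h_1^{-1}$ and apply inversion. This gives right-invariant fields $Y_a$ near $h_1$, of degree $-v_a$, whose flow coordinates $z_a$ have degree $v_a$.

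The vector fields $(Y_a,0)$ and $(0,X_a)$ are tangent to $G^{(2)}$. They are independent modulo $T(H\times H)$, so by a dimension count they induce a basis of the normal space of $H^{(2)}$ in $G^{(2)}$. Their flow coordinates are $(z,y)$. By invariance, they are $\mult$-related to $Y_a$ and $X_a$. Hence
\[ (Y,0)^\beta(0,X)^\alpha\,\mult^*f=\mult^*(Y^\beta X^\alpha f), \]
which vanishes on $H^{(2)}$ whenever $v\cdot(\alpha+\beta)<i$. By Lemma~\ref{lem:taylor}, $\mult^*f$ lies in the ideal generated by the $z^\beta y^\alpha$ with $v\cdot(\alpha+\beta)\ge i$. All these monomials have degree $i$ on $G^{(2)}$.
\end{proof}

\subsection{Uniqueness and Classification}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
We first identify the weighting that~\eqref{eq:def} induces on $A$. Sections of $F_{-j}$ have degree $-j$ by construction. Conversely, suppose that $\sigma=\sum f_a\sigma_a$ has degree $-j$, and work in the chart of Lemma~\ref{lem:weighting} at a unit. For $v_a>j$ the function $\sigma^Ly_a$ has positive degree, so $f_a=(\sigma^Ly_a)|_M=0$. Thus $\sigma\in\Gamma(F_{-j})$.

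Let $C'_{(i)}$ be another multiplicative weighting along $H$ inducing $F_\bullet$. A word of weight $d$ maps $C'_{(i)}$ into $C'_{(i-d)}$, so $C'_{(i)}\subseteq C^\infty_{(i)}$. The two weightings have the same weights: by~\eqref{eq:frame} these are determined at units by the ranks of the $F_{-j}$, and every component of $H$ contains a unit. By Lemma~\ref{lem:rigid} the weightings agree near $H$, and hence everywhere.
\end{proof}

\begin{theorem}\label{thm:class}
For $H$ closed, wide and $s$-connected, differentiation is a bijection from multiplicative weightings of $G$ along $H$ to infinitesimally multiplicative weightings of $A$ along $B$.
\end{theorem}

\begin{proof}
Here $M$ is weighted along itself. So an infinitesimally multiplicative weighting along $B$ is the same as a chain of subbundles $A=F_{-r}\supseteq\dots\supseteq F_0=B$ satisfying~\eqref{eq:bracket}. Apply Theorem~\ref{thm:int} with $A_{-j}=F_{-j}$.
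\end{proof}

\begin{example}
For $H=M$, multiplicative weightings along the units correspond to Lie filtrations of $A$, that is, to the filtered groupoid structures of~\cite{vEY}.
\end{example}

\section{The Normal and Deformation Groupoids}\label{sec:def}

We recall the following from~\cite[\S5]{LM1}. If $P$ is weighted along $K$, then
\[ \defw(P,K)=\nuw(P,K)\sqcup(P\times\R^\times) \]
is a manifold with a submersion $u$ to $\R$, whose zero fibre is $\nuw(P,K)$. If $f$ has degree $i$, then $u^{-i}f$ extends smoothly across $u=0$. Weighted coordinates $x_a$ give coordinates $\tilde x_a=u^{-w_a}x_a$ and $u$. A weighted map $\varphi$ gives a smooth map $\defw(\varphi)$ extending $\varphi\times\mathrm{id}$.

Conversely, $\varphi$ is weighted whenever $\varphi\times\mathrm{id}$ extends smoothly. Indeed, $u^{-i}\varphi^*f$ then extends for every $f$ of degree $i$, and Taylor's formula shows that for any function $g$,
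\begin{equation}\label{eq:path}
g\text{ has degree }i\iff g(u^{w_1}x_1,\dots,u^{w_n}x_n)=O(u^i)\ \text{ for all }x.
\end{equation}

The Lie algebroid $\defw(A)$ of~\cite[\S\S3.3, 5.4]{Hud} is the extension of $A\times\R^\times$ over $\defw(M,N)$ with local frames $u^{v_b}\sigma_b$. Its restriction to $u=0$ is $\nuw(A)$.

\begin{theorem}
Let $G$ be weighted along $H$.
\begin{enumerate}
\item[(a)] If the weighting is multiplicative, then $G\times\R^\times\toto M\times\R^\times$ extends uniquely to a Lie groupoid $\defw(G,H)\toto\defw(M,N)$. Moreover,
\[ \Lie(\defw(G,H))=\defw(A),\qquad \Lie(\nuw(G,H))=\nuw(A). \]
\item[(b)] If such an extension exists for some weighting of $M$, then the weighting of $G$ is multiplicative.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) In the coordinates of Lemma~\ref{lem:sub}, $\defw(s)$ and $\defw(t)$ are projections and $\defw(M,N)$ is a coordinate subspace. The coordinates $(\tilde x,\tilde z,\tilde y,u)$ identify $\defw(G^{(2)},H^{(2)})$ with $\defw(G,H)^{(2)}$. So all structure maps extend. Uniqueness and the groupoid axioms follow because $\{u\ne0\}$ is dense.

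In the coordinates of~\eqref{eq:frame}, $\Lie(\defw(G,H))$ has the frame $\bd/\bd\tilde y_b=u^{v_b}\sigma_b$. It therefore equals $\defw(A)$ as a vector bundle, and the brackets and anchors agree by density. Restricting to $u=0$ gives the second identity.

(b) The unit map, $s$, $t$ and $\inv$ extend, so they are weighted. The map $\defw(s)$ is a submersion preserving $u$, so its restriction to $u=0$ is a submersion. At a point of $H$, the Jacobian of this restriction consists of the diagonal blocks from the proof of Lemma~\ref{lem:sub}. Thus $Ts$ is onto on each graded piece, and hence on each filtered piece. So $s$ and $t$ are weighted submersions. By Lemma~\ref{lem:sub}, $M$ is a weighted submanifold, with its given weighting. As in (a), $\defw(G^{(2)},H^{(2)})=\defw(G,H)^{(2)}$, so $\mult$ is weighted as well.
\end{proof}

\section{Integration and Higher Tangent Bundles}\label{sec:jets}

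Let $T_rP$ be the manifold of $r$-jets at $0$ of paths $\gamma(u)$ in $P$. Let $\kappa_\lambda$ act on it by the substitution $u\mapsto\lambda u$. Then $T_rG\toto T_rM$ is a Lie groupoid with Lie algebroid $T_rA$.

Suppose that $P$ is weighted, with weights at most $r$. A path is \emph{weighted} if $x_a(\gamma(u))=O(u^{w_a})$ in weighted coordinates, with $\gamma(0)\in K$. This depends only on the $r$-jet of $\gamma$, and the jets of weighted paths form a closed submanifold $Q_P\subseteq T_rP$. By~\eqref{eq:path}, $Q_P$ determines the weighting, and a map is weighted exactly when it preserves weighted paths. A weighting of $A$ along $B$ makes $A$ a weighted manifold, in which the fibre coordinate $\xi_b$ dual to $\sigma_b$ has weight $v_b$.

\begin{theorem}[{cf.~\cite[\S6.3]{Hud}}]
Let $H\toto N$ be a closed $s$-connected Lie subgroupoid of $G$. Let $A$ have an infinitesimally multiplicative weighting along $B=\Lie(H)$, with weights at most $r$. Suppose that $Q_A$ is the Lie algebroid of an $s$-connected Lie subgroupoid $Q\toto Q_M$ of $T_rG$. Then $Q$ is $\kappa$-invariant, and $Q=Q_G$ for a multiplicative weighting along $H$ which induces the given weighting of $A$.
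\end{theorem}

\begin{proof}
Every Lie algebroid path is the left logarithmic derivative of a unique path in a target fibre starting at a unit~\cite[Proposition~1.1]{CF}. Consequently, a path in a target fibre which starts in a Lie subgroupoid, and whose logarithmic derivative lies in the corresponding subalgebroid, stays in that subgroupoid. We use this in two ways.

First, $\kappa_\lambda$ is a groupoid morphism with $\kappa_\lambda(Q_A)\subseteq Q_A$ and $\kappa_0(Q_A)=B$. Since $Q$ is $s$-connected, $\kappa_\lambda(Q)\subseteq Q$ and $\kappa_0(Q)\subseteq H$.

Second, let $\tau_u$ be a fixed section of degree $0$, or a family $\sum\xi_b(u)\sigma_b$ with $\xi_b(u)=O(u^{v_b})$. Applying the flow of $\tau_u^L$ to $\gamma(u)$ gives a local flow on $T_rG$. It is generated by the left-invariant extension of the section $j^rc\mapsto j^r\big(\tau_u(c(u))\big)$ of $T_rA$. This section maps $Q_M$ into $Q_A$. So its anchor is tangent to $Q_M$, and the flow preserves $Q$.

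For $n\in N$, let $\phi(m,\xi)$ be the image of $m$ under the time-one flow of $\sum\xi_b\sigma_b^L$. This is a diffeomorphism from a neighbourhood $V$ of $0_n\in A$ onto a neighbourhood of $n$ in $G$. It satisfies $t(\phi(m,\xi))=m$, and $T_r\phi(Q_V)\subseteq Q$ by the previous paragraph. The flows of degree $0$ sections preserve $t$ and $Q$, and act transitively on each $t$-fibre of $H$. Composing $\phi$ with them, we obtain a chart $\phi_h$ with the same two properties around every $h\in H$. At units we take $\phi_h=\phi$.

By dimension, $T_r\phi_h(Q_V)$ is open in $Q$ and $\phi_h(B\cap V)$ is open in $H$. Shrink $V$ so that $\phi_h(B\cap V)=H\cap\phi_h(V)$. If $q\in Q$ is based in $\phi_h(V)$, then $\kappa_0q$ lies in $T_r\phi_h(Q_V)$. So does $\kappa_\lambda q$ for small $\lambda\neq0$, and therefore so does $q$. Thus $Q=T_r\phi_h(Q_V)$ over $\phi_h(V)$.

The local weightings defined by the charts $\phi_h$ therefore have the same weighted paths on overlaps. They glue to a weighting along $H$ with $Q_G=Q$. In these charts $t$ is a projection and, near units, $M=\{\xi=0\}$. Since $Q$ is a subgroupoid, inversion and multiplication preserve weighted paths. Hence the weighting is multiplicative. It induces the given weighting of $A$ by~\eqref{eq:frame}, because $\bd/\bd\xi_b|_M=\sigma_b$.
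\end{proof}

\end{document}
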